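# One Equation System for the Weak Spectrum and Its Energy Game

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the weak spectroscopy game of Bisping and Jansen is correct: an energy budget lets the attacker win exactly when it pays for a distinguishing formula. The proof rests on *one* system of two equations. Read over formulas, the system generates the languages of bounded price. Read over processes, it yields the attacker's wins. Three elementary identities connect the readings and give both directions of the theorem together, for arbitrary transition systems and for finite or infinite budgets.

## 1 Introduction: Reading One Grammar Twice

A game that decides many behavioral equivalences at once has many rules to get right. The weak spectroscopy game of Bisping and Jansen [1] covers a large part of van Glabbeek's spectrum with silent steps [4]. It has seven kinds of positions, sixteen kinds of moves, and eight energy dimensions. Its correctness theorem says that winning budgets match the prices of distinguishing formulas.

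The existing proof [1, 2] translates formulas into attacks and attacks into formulas. It runs three inductions, each over six simultaneous claims. It also needs a thirteen-rule calculus of *strategy formulas* and the upward closure of winning budgets. The Isabelle/HOL development [3] follows the same plan.

In this paper, we show that *the logic and the game solve the same equations*, so that the translations can be dropped. Figure 1 shows the argument. The map $\Delta$ sends a language to the pairs $(p,Q)$ such that one of its formulas distinguishes the process $p$ from the set $Q$. This map commutes with every operation in the equations. By a classical fixed-point argument [8, 9], used for Hennessy–Milner theorems in [10], it therefore preserves least solutions.

$$
\begin{array}{ccc}
\text{formulas of price}\le e & & \text{pairs }(p,Q)\text{ won with }e\\[2pt]
\Big\|\ \text{\small Lemma 4.1} & & \Big\|\ \text{\small Lemma 4.3}\\[2pt]
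\text{least solution over formulas} & \xrightarrow[\text{Lemma 4.2}]{\quad\Delta\quad} & \text{least solution over pairs}
\end{array}
$$

*Figure 1: How prices and winning budgets meet in one equation system.*

**Contributions.** The logic, the game, and the theorem are those of [1]. Our contribution is the proof.

- Section 2 recalls the logic and *reduces its productions to three constructors*.
- Section 3 recalls the game and introduces *two equations with two readings*.
- Section 4 proves *correctness* by three independent lemmas. The first involves no processes, the second no energy arithmetic, and the third no formulas.
- Section 5 notes what *carries over to other grammars*.

## 2 Formulas and Their Prices

We first fix the formulas (Subsection 2.1) and then what they cost (Subsection 2.2). Up to notation, the definitions agree with [1].

### 2.1 Transition Systems and Modalities

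Fix a labeled transition system $(\mathcal P,\Sigma,\to)$ of any size, with silent action $\tau\in\Sigma$. The letter $\alpha$ ranges over $\Sigma$, and $a$ over $\Sigma\setminus\{\tau\}$. A process is *stable* if it has no $\tau$-step. We use three derived relations:

- $p\xrightarrow{\varepsilon}p'$ if zero or more $\tau$-steps lead from $p$ to $p'$;
- $p\xrightarrow{(\alpha)}p'$ if $p\xrightarrow{\alpha}p'$, or if $\alpha=\tau$ and $p=p'$;
- $p\xrightarrow{\mathsf{st}}p'$ if $p=p'$ and $p$ is stable.

The letter $R$ ranges over the labels $a$, $\varepsilon$, $(\alpha)$, $\mathsf{st}$. For $Q\subseteq\mathcal P$, let $Q\cdot R=\{q'\mid\exists q\in Q.\ q\xrightarrow{R}q'\}$.

**Definition 2.1 (The logic).** $\mathsf{HML}_{\mathrm{srbb}}$ consists of the formulas $\varphi$ of the following grammar, where $\Psi$ is a possibly empty set of conjuncts $\psi$:

$$
\begin{aligned}
\varphi&::=\langle\varepsilon\rangle\chi\ \mid\ \textstyle\bigwedge\Psi\\
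\chi&::=\langle a\rangle\varphi\ \mid\ \textstyle\bigwedge\Psi\ \mid\ \bigwedge(\{\neg\langle\tau\rangle\mathsf T\}\cup\Psi)\ \mid\ \bigwedge(\{(\alpha)\varphi\}\cup\Psi)\\
\psi&::=\langle\varepsilon\rangle\chi\ \mid\ \neg\langle\varepsilon\rangle\chi
\end{aligned}
$$

In order of appearance, the four conjunctions are called *immediate*, *standard*, *stable*, and *branching*. We put $\mathsf T=\bigwedge\varnothing$.

Negation and conjunction have their Boolean meaning, and $\langle R\rangle\xi$ holds at $p$ if $\xi$ holds at some $p'$ with $p\xrightarrow{R}p'$. The conjunct $(\alpha)\varphi$ means $\langle(\alpha)\rangle\varphi$, and $\neg\langle\tau\rangle\mathsf T$ holds at the stable processes. A formula *distinguishes $p$ from $Q$* if it holds at $p$ and fails throughout $Q$.

Let $\sqcap$ denote binary conjunction. Without changing their meaning, we will write

$$
\text{stable conjunctions as }\ \langle\mathsf{st}\rangle\textstyle\bigwedge\Psi,\qquad\text{branching conjunctions as }\ \langle(\alpha)\rangle\varphi\sqcap\bigwedge\Psi .
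$$

Then all $\varphi$ and $\chi$ are built from three constructors: $\langle R\rangle$, $\sqcap$, and conjunction of a set of possibly negated formulas. A *language* is any set of formulas built from these constructors.

*Remark 2.1.* For the formulas to form a set, fix an infinite cardinal $\kappa\ge|\mathcal P|$ and allow at most $\kappa$ conjuncts. We prove the theorem for every such $\kappa$. Each formula respects some bound, so the theorem for unrestricted conjunctions follows.

### 2.2 Prices and Budgets

**Definition 2.2 (Energies).** *Energies* are the vectors in $\mathbf{En}=(\mathbb N\cup\{\infty\})^8$, ordered componentwise, with unit vectors $\hat e_1,\dots,\hat e_8$. For $k\in\{6,7\}$:

- $h_k(x)$ is $x$ with its $k$-th component raised to $\max(x_1,x_k)$;
- $m_k(e)$ is $e$ with its first component lowered to $\min(e_1,e_k)$.

For $u\in\{0,1\}^8$, the difference $e-u$ is the undefined value $\bot$ if a component would become negative. Operations applied to $\bot$ return $\bot$, and $x\le\bot$ is always false.

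**Definition 2.3 (Prices).** The prices $\mathsf{expr}(\varphi)$ and $\mathsf{expr}^\varepsilon(\chi)$, and the prices $\mathsf{expr}^\wedge$ of conjuncts, are given by

$$
\begin{aligned}
\mathsf{expr}(\langle\varepsilon\rangle\chi)&=\mathsf{expr}^\varepsilon(\chi), &
\mathsf{expr}^\varepsilon(\langle a\rangle\varphi)&=\hat e_1+\mathsf{expr}(\varphi),\\
\mathsf{expr}^\wedge(\langle\varepsilon\rangle\chi)&=h_6(\mathsf{expr}^\varepsilon(\chi)), &
\mathsf{expr}^\wedge(\neg\langle\varepsilon\rangle\chi)&=h_7(\hat e_8+\mathsf{expr}^\varepsilon(\chi)),\\
\mathsf{expr}^\wedge((\alpha)\varphi)&=h_6(\hat e_1+\mathsf{expr}(\varphi)), &
\mathsf{expr}^\wedge(\neg\langle\tau\rangle\mathsf T)&=\mathbf 0 .
\end{aligned}
$$

The formula $\mathsf T$ costs $\mathbf 0$. Every other conjunction of Definition 2.1 costs the supremum of its conjuncts' prices plus a *surcharge*. The surcharge is $\hat e_3+\hat e_5$ for immediate, $\hat e_3$ for standard, $\hat e_4$ for stable, and $\hat e_2+\hat e_3$ for branching conjunctions.

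## 3 A Game and Its Equations

This section recalls the game and then states the equations that it shares with the logic.

### 3.1 The Weak Spectroscopy Game

**Definition 3.1 (The game [1]).** Positions in square brackets belong to the attacker, and those in round brackets to the defender. With $p,p',q\in\mathcal P$ and $Q,U\subseteq\mathcal P$, the moves and their effects on an energy $e$ are:

| Move | From | To | New energy | Condition |
|---|---|---|---|---|
| delay | $[p,Q]$ | $[p,Q\cdot\varepsilon]^\varepsilon$ | $e$ | |
| finishing | $[p,\varnothing]$ | $(p,\varnothing)$ | $e$ | |
| immediate conj. | $[p,Q]$ | $(p,Q)$ | $e-\hat e_5$ | $Q\ne\varnothing$ |
| procrastination | $[p,Q]^\varepsilon$ | $[p',Q]^\varepsilon$ | $e$ | $p\xrightarrow{\tau}p'\ne p$ |
| observation | $[p,Q]^\varepsilon$ | $[p',Q\cdot a]$ | $e-\hat e_1$ | $p\xrightarrow{a}p'$ |
| late conj. | $[p,Q]^\varepsilon$ | $(p,Q)$ | $e$ | |
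| stable conj. | $[p,Q]^\varepsilon$ | $(p,Q\cdot\mathsf{st})^s$ | $e$ | $p$ stable |
| branching conj. | $[p,Q]^\varepsilon$ | $(p,\alpha,p',Q\setminus U,U)^\eta$ | $e$ | $p\xrightarrow{(\alpha)}p'$, $U\subseteq Q$ |
| answer | $(p,Q)$ | $[p,q]^\wedge$ | $e-\hat e_3$ | $q\in Q$ |
| stable answer | $(p,Q)^s$ | $[p,q]^\wedge$ | $e-\hat e_4$ | $q\in Q$ |
| stable finishing | $(p,\varnothing)^s$ | $(p,\varnothing)$ | $e-\hat e_4$ | |
| branching answer | $(p,\alpha,p',Q,U)^\eta$ | $[p,q]^\wedge$ | $e-\hat e_2-\hat e_3$ | $q\in Q$ |
| branching observation | $(p,\alpha,p',Q,U)^\eta$ | $[p',U\cdot(\alpha)]^\eta$ | $m_6(e-\hat e_2-\hat e_3)$ | |
| accounting | $[p,Q]^\eta$ | $[p,Q]$ | $e-\hat e_1$ | |
| positive conjunct | $[p,q]^\wedge$ | $[p,\{q\}\cdot\varepsilon]^\varepsilon$ | $m_6(e)$ | |
| negative conjunct | $[p,q]^\wedge$ | $[q,\{p\}\cdot\varepsilon]^\varepsilon$ | $m_7(e)-\hat e_8$ | $p\ne q$ |

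**Definition 3.2 (Winning budgets).** A *marking* assigns a subset of $\mathbf{En}$ to each position. In particular, nothing is marked with $\bot$. A move is *good for $e$* if its target is marked with the new energy. The attacker's winning budgets $\mathsf{Win}$ are the least marking closed under two *winning rules*:

- an attacker position is marked with $e$ if some move from it is good for $e$;
- a defender position is marked with $e$ if every move from it is good for $e$.

### 3.2 Two Equations with Two Readings

**Definition 3.3 (Operations).** On languages $L,L'$, define

$$
\begin{aligned}
\langle R\rangle L&=\{\langle R\rangle\xi\mid\xi\in L\},\\
L\sqcap L'&=\{\xi\sqcap\xi'\mid\xi\in L,\ \xi'\in L'\},\\
\textstyle\bigwedge(L,L')&=\{\textstyle\bigwedge\Psi\mid\Psi\subseteq L\cup\{\neg\xi\mid\xi\in L'\}\}.
\end{aligned}
$$

On sets of pairs $K,K'\subseteq\mathcal P\times2^{\mathcal P}$, define

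$$
\begin{aligned}
\langle R\rangle K&=\{(p,Q)\mid\exists p'.\ p\xrightarrow{R}p'\text{ and }(p',Q\cdot R)\in K\},\\
K\sqcap K'&=\{(p,Q)\mid\exists U\subseteq Q.\ (p,U)\in K\text{ and }(p,Q\setminus U)\in K'\},\\
\textstyle\bigwedge(K,K')&=\{(p,Q)\mid\forall q\in Q.\ (p,\{q\})\in K\text{ or }(p\ne q\text{ and }(q,\{p\})\in K')\}.
\end{aligned}
$$

**Definition 3.4 (The equations).** There are unknowns $\Phi_e$ and $X_e$ for each $e\in\mathbf{En}$, and we set $\Phi_\bot=X_\bot=\varnothing$. For $f\in\mathbf{En}\cup\{\bot\}$, abbreviate

$$
C_f=\textstyle\bigwedge\bigl(\langle\varepsilon\rangle X_{m_6(f)},\ \langle\varepsilon\rangle X_{m_7(f)-\hat e_8}\bigr).
$$

With $e^\eta=m_6(e-\hat e_2-\hat e_3)-\hat e_1$, the equations are

$$
\Phi_e=\langle\varepsilon\rangle X_e\ \cup\ C_{e-\hat e_3-\hat e_5},\tag{1}
$$

$$
X_e=\bigcup_a\langle a\rangle\Phi_{e-\hat e_1}\ \cup\ C_{e-\hat e_3}\ \cup\ \underbrace{\langle\mathsf{st}\rangle C_{e-\hat e_4}}_{\text{omitted if }e_4=0}\ \cup\ \bigcup_\alpha\bigl(\langle(\alpha)\rangle\Phi_{e^\eta}\sqcap C_{e-\hat e_2-\hat e_3}\bigr).\tag{2}
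$$

They can be read *over formulas*, with languages as unknowns, or *over pairs*, with sets of pairs as unknowns.

Note that $C_\bot$ is not empty. It is $\{\mathsf T\}$ over formulas and $\mathcal P\times\{\varnothing\}$ over pairs. This accounts for the zero price of $\mathsf T$ and for the finishing move.

All operations are monotone. By the Knaster–Tarski theorem [13], each reading has a least solution, and this solution lies below every family that contains its own right-hand sides.

## 4 Correctness

We can now prove the main theorem of [1].

**Theorem 4.1 (Correctness).** *Let $e\in\mathbf{En}$, $p\in\mathcal P$, and $Q\subseteq\mathcal P$. Some $\varphi\in\mathsf{HML}_{\mathrm{srbb}}$ with $\mathsf{expr}(\varphi)\le e$ distinguishes $p$ from $Q$ if and only if $e\in\mathsf{Win}([p,Q])$.*

*Proof.* For a language $L$, put

$$
\Delta L=\{(p,Q)\mid\text{some }\xi\in L\text{ distinguishes }p\text{ from }Q\}.
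$$

By Lemma 4.1 below, $\{\varphi\mid\mathsf{expr}(\varphi)\le e\}$ is the component $\Phi_e$ of the least solution over formulas. By Lemma 4.2, its image under $\Delta$ is the component $\Phi_e$ of the least solution over pairs. By Lemma 4.3, that set is $\{(p,Q)\mid e\in\mathsf{Win}([p,Q])\}$. ∎

### 4.1 Affordable formulas solve the equations

**Lemma 4.1.** *The languages $\Phi_e=\{\varphi\mid\mathsf{expr}(\varphi)\le e\}$ and $X_e=\{\chi\mid\mathsf{expr}^\varepsilon(\chi)\le e\}$ form the least solution over formulas.*

*Proof.* For $x\in\mathbf{En}$, $u\in\{0,1\}^8$, and $f\in\mathbf{En}\cup\{\bot\}$, comparing components gives

$$
u+x\le f\iff x\le f-u,\qquad\qquad h_k(x)\le f\iff x\le m_k(f).
$$

Thus $\langle a\rangle\varphi\in X_e$ iff $\varphi\in\Phi_{e-\hat e_1}$, while $\langle\varepsilon\rangle\chi\in\Phi_e$ iff $\chi\in X_e$ by definition. Also, a conjunction of a kind with surcharge $u$ costs at most $e$ iff each conjunct costs at most $e-u$. This includes $\mathsf T$, for which both statements are true. The same two equivalences tell us when a conjunct costs at most $f$:

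| Conjunct | Costs at most $f$ iff |
|---|---|
| $\langle\varepsilon\rangle\chi$ | $\chi\in X_{m_6(f)}$ |
| $\neg\langle\varepsilon\rangle\chi$ | $\chi\in X_{m_7(f)-\hat e_8}$ |
| $\neg\langle\tau\rangle\mathsf T$ | $f\ne\bot$ |
| $(\alpha)\varphi$ | $\varphi\in\Phi_{m_6(f)-\hat e_1}$ |

By the first two rows, $C_f$ consists of the $\bigwedge\Psi$ whose conjuncts all cost at most $f$. The third row gives the condition $e_4>0$ in (2), and the fourth gives the index $e^\eta$. Hence the six summands of (1) and (2) list the formulas of price at most $e$ for the six productions of $\varphi$ and $\chi$, in order. So we have a solution.

Each summand builds its formulas from proper subformulas drawn from the unknowns. By structural induction, a member of $\Phi_e$ or $X_e$ therefore belongs to the corresponding component of every solution. ∎

### 4.2 Distinction preserves least solutions

**Lemma 4.2.** *Applied componentwise, $\Delta$ maps the least solution over formulas to the least solution over pairs.*

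*Proof.* By its definition, $\Delta$ preserves arbitrary unions. It also preserves the three operations.

- $\Delta\langle R\rangle L=\langle R\rangle\Delta L$. Indeed, $\langle R\rangle\xi$ holds at $p$ and fails throughout $Q$ iff $\xi$ holds at some $R$-successor of $p$ and fails throughout $Q\cdot R$.
- $\Delta(L\sqcap L')=\Delta L\sqcap\Delta L'$. Indeed, $\xi\sqcap\xi'$ distinguishes $p$ from $Q$ iff both formulas hold at $p$ and $Q$ splits into a part where $\xi$ fails and a part where $\xi'$ fails.
- $\Delta\bigwedge(L,L')=\bigwedge(\Delta L,\Delta L')$. If a conjunction distinguishes $p$ from $Q$, then for each $q\in Q$ some conjunct distinguishes $p$ from $\{q\}$. Conversely, choosing one such conjunct for each $q\in Q$ yields a distinguishing conjunction. Finally, $\neg\xi$ distinguishes $p$ from $\{q\}$ iff $\xi$ distinguishes $q$ from $\{p\}$, which forces $p\ne q$.

Let $F$ and $G$ be the operators given by the right-hand sides over formulas and over pairs, with least fixed points $\mu F$ and $\mu G$. We have just shown $\Delta F=G\Delta$. So $\Delta(\mu F)$ is a fixed point of $G$, and $\mu G\subseteq\Delta(\mu F)$.

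Conversely, let $M$ be the largest family of languages with $\Delta M\subseteq\mu G$. It exists because $\Delta$ preserves unions. Then

$$
\Delta(FM)=G(\Delta M)\subseteq G(\mu G)=\mu G,
$$

so $FM\subseteq M$. Hence $\mu F\subseteq M$, and $\Delta(\mu F)\subseteq\mu G$. ∎

### 4.3 Winning attacks solve the same equations

**Lemma 4.3.** *In the least solution over pairs, $\Phi_e=\{(p,Q)\mid e\in\mathsf{Win}([p,Q])\}$.*

*Proof.* Any family $(\Phi,X)$ of sets of pairs induces a marking:

- $[p,Q]$ is marked with $e$ iff $(p,Q)\in\Phi_e$;
- $[p,Q]^\varepsilon$ is marked with $e$ iff $(p',Q)\in X_e$ for some $p'$ with $p\xrightarrow{\varepsilon}p'$;
- every other position is marked with $e$ iff its winning rule applies.

The last clause is not circular: within two moves, every play ends or reaches a position of the first two kinds.

For $f\in\mathbf{En}\cup\{\bot\}$, the second clause says that $[p,Q\cdot\varepsilon]^\varepsilon$ is marked with $f$ iff $(p,Q)\in\langle\varepsilon\rangle X_f$. Applying this to the two conjunct moves gives

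$$
[p,q]^\wedge\text{ is marked with }f\text{ for all }q\in Q\iff(p,Q)\in C_f.\tag{3}
$$

We can now read off which moves are good for $e$. From $[p,Q]$:

- The delay move is good iff $(p,Q)\in\langle\varepsilon\rangle X_e$.
- The move to $(p,Q)$ is good iff $(p,Q)\in C_{e-\hat e_3-\hat e_5}$. For $Q=\varnothing$ both statements are true, and otherwise this is (3).

From $[p,Q]^\varepsilon$:

- Some $a$-observation is good iff $(p,Q)\in\langle a\rangle\Phi_{e-\hat e_1}$.
- The late conjunction is good iff $(p,Q)\in C_{e-\hat e_3}$, by (3).
- The stable conjunction is available and good iff $e_4>0$ and $(p,Q)\in\langle\mathsf{st}\rangle C_{e-\hat e_4}$. Here the defender always has a move, and each costs $\hat e_4$. Answers are covered by (3), and stable finishing leads to a position marked with every energy.
- The branching conjunction with $\alpha,p',U$ is good iff $(p,Q\setminus U)\in C_{e-\hat e_2-\hat e_3}$ and $(p',U\cdot(\alpha))\in\Phi_{e^\eta}$. The first condition covers the answers, by (3). The second covers branching observation followed by accounting. So some branching conjunction is good iff $(p,Q)$ lies in the last summand of (2).

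In summary:

> $(\ast)$ The pair $(p,Q)$ lies in the right-hand side of (1) iff $[p,Q]$ has a good move. It lies in the right-hand side of (2) iff $[p,Q]^\varepsilon$ has a good move other than procrastination.

First let $(\Phi,X)$ be the least solution. Its marking is closed under the winning rules. For procrastination, this holds because $\xrightarrow{\varepsilon}$ absorbs a leading $\tau$-step. For the other moves from $[p,Q]$ and $[p,Q]^\varepsilon$ it holds by $(\ast)$, and elsewhere by construction. Thus the marking contains $\mathsf{Win}$, which proves "$\supseteq$".

For "$\subseteq$", it suffices to find some solution with $\Phi_e=\{(p,Q)\mid e\in\mathsf{Win}([p,Q])\}$. Define $\Phi_e$ in this way. Let $X_e$ contain $(p,Q)$ iff $[p,Q]^\varepsilon$ has a move other than procrastination that is good for $e$ under $\mathsf{Win}$.

The induced marking is $\mathsf{Win}$ itself. At $[p,Q]$, this is the definition. A win at $[p,Q]^\varepsilon$ is derived by finitely many procrastinations followed by another move, and procrastinations reach, at no cost, exactly the $p'$ with $p\xrightarrow{\varepsilon}p'$. At the remaining positions, both markings are determined from these two kinds by the winning rules. Now $(\ast)$ says that $(\Phi,X)$ is a solution. ∎

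## 5 Reusing the Equations

Lemma 4.2 uses neither the particular shape of (1) and (2) nor any property of the relations $\xrightarrow{R}$. It holds for every system built from unions and the three operations.

For example, one could add a label that relates $p$ to itself whenever $p$ can diverge, and a summand for it like the one for $\mathsf{st}$. The least solution over pairs would then describe exactly the distinctions made by the enlarged languages. Only the comparisons with a chosen price function and a chosen game, as in Lemmas 4.1 and 4.3, would need extending.

## 6 Related Work and Conclusion

We have proved the *correctness of the weak spectroscopy game* by giving the priced logic and the game a common equation system. Each production is inspected once, in Lemma 4.1, and each move once, in Lemma 4.3. Formulas and processes meet only in the three identities of Lemma 4.2.

The closest work is the *original proof* [1, 2] and its *formalization* by Barthel et al. [3]. They extend the approach to the strong spectrum in [5, 6]. The principle that moves should mirror productions comes from this line of work, and our equations make it an algebraic statement. Compared with [2, 3], we need no strategy formulas, no upward closure of budgets, and no invariant that sets of processes are closed under silent steps. Unlike their proof, ours has not been machine-checked. Bisping's dissertation [14] also treats the game; our comparison is with [1–3].

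The *transfer of least solutions* in the second half of Lemma 4.2 is a standard argument, known from Mezei and Wright [8] and from abstract interpretation [9]. Beohar et al. [10] use it to obtain Hennessy–Milner theorems from Galois connections. König and Messing [11] build on this to relate witnesses and strategies in fixpoint games. In that framework, one still has to supply two operators and show that they correspond. Definitions 3.3 and 3.4 supply them for the priced logic and the game of [1].

Two *smaller ingredients* also have precedents. The two equivalences that open Lemma 4.1 say that pricing is adjoint to updating energies. Such adjunctions underlie the inverse updates of [5] and the Galois energy games of Lemke and Bisping [7]. Splitting a set of structures at a binary connective, as $\sqcap$ does, is familiar from formula-size games [12].
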